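# A localization transition in the Fock space of the random kicked top

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study N bosons in a kicked two-mode system, described by the random quantum kicked top with rotation angle a. Its dynamical localization has so far been characterized numerically, as a finite-size crossover. We prove upper and lower bounds on transport in Fock space, with absolute constants and a position-dependent localization length. They imply a true transition in the limit N → ∞ at fixed λ = N sin²a. For small λ, a fully polarized state loses a bounded number of particles over all times. For large λ, its time-averaged depletion grows at least as $N^{1-O(1/\lambda)}$. Near a = π, the localized phase is a discrete time crystal whose lifetime diverges with N.

***Introduction.*** Interference can halt the diffusion of a classically chaotic system [1]. The resulting localization length is expected to be of the order of the classical diffusion constant [2]. Following a suggestion of Haake and Shepelyansky [3], Dupont *et al.* [4] found this effect in the Fock space of two kicked bosonic modes. From numerics and a scaling argument, they obtained an exponential profile of length ξ = N² sin²a/16 and a crossover to ergodicity near N sin²a = 16. They also estimated a time-crystal splitting $e^{-N/2\xi}$. They anticipated that ξ depends on the initial imbalance, and proposed four or more modes as the setting for an Anderson transition.

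Rigorous results concern other models. Unitary operators with random phases are known to localize at weak coupling [5], and a nearest-neighbor version of the kicked rotor localizes at all couplings [6]. For band and block matrices of width W, the scale W² has been established, but the delocalization bounds lose a factor $W^\epsilon$ and require random matrix blocks [7–9]. Transitions from power-law localized to extended states are known for decaying random potentials [10], and were found heuristically and numerically for a driven triangular well [11].

Here we prove that two modes already display a transition. The main step is a lower bound on the transmission that uses only the random phases and loses no factor growing with N. Complete proofs are in the Supplementary Material.

***Kicked system and scattering picture.*** Let |n⟩, 0 ≤ n ≤ N, be the Fock state with n bosons in the first mode, and let N ≥ 2. The random quantum kicked top of Ref. [4] has Floquet operator

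$$U=\Omega R,\qquad R=e^{-iaJ_x},\qquad \Omega=\mathrm{diag}(\omega_0,\dots,\omega_N),$$

with independent phases $\omega_n$ uniform on the unit circle. By symmetry we take 0 < a < π. We set

$$\lambda=N\sin^2a,\qquad \bar n=\min(n,N-n),\qquad \xi_n=\tfrac14(n+1)(N-n)\sin^2a .$$

The number $\xi_n$ is the classical diffusion constant on the bond (n, n+1). It is close to ξ at the equator, and grows as λ(n+1)/4 away from the pole n = 0.

We call a site *open* if it is attached to a lead, and *closed* if it returns the wave with its phase $\omega_n$. For a closed set $\mathcal C$, the scattering matrix between open sites is

$$S=R+R\,G_{\mathcal C}\,R,\qquad G_{\mathcal C}=(\Omega_{\mathcal C}^{-1}-R_{\mathcal{CC}})^{-1}. \tag{1}$$

It exists almost surely, and it is symmetric and unitary. The quasienergy has been absorbed into the phases. The transmission from a site i to a nonempty set Z not containing i is $\mathcal T(i\to Z)=\sum_{j\in Z}|S_{ji}|^2$, with all other sites closed.

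***Local localization length.*** Let d(i,j) be the sum of $1/(1+\xi_n)$ over the bonds between i and j. When cos a < 0, we use the bonds between $\bar\imath$ and $\bar\jmath$ instead. Throughout, c and C are positive absolute constants whose values may change.

**Theorem 1.** *For all N and a:*

*(a)* $\ \mathbb E\,\mathcal T(i\to Z)^{1/8}\le Ce^{-c\,d(i,Z)}$ *and* $\ \mathbb E\sup_t|\langle j|U^t|i\rangle|\le Ce^{-c\,d(i,j)}$.

*(b) Let A be an interval containing every site outside Z and at least one site of Z. Then*

$$\mathbb E\ln\mathcal T(i\to Z)\ge -C\mathcal R,\qquad \mathcal R=1+\sum_{\text{bonds in }A}\frac1{\xi_n}.$$

For instance, take N even, ξ ≥ 1, i = N/2 and Z = {|n − N/2| ≥ ℓ}, with 1 ≤ ℓ ≤ N/4. Then

$$c\,\ell/\xi-C\le-\mathbb E\ln\mathcal T\le C(1+\ell/\xi).$$

This proves the estimate of Ref. [4] up to a constant. Near the poles the profile is different. Since $\xi_n\le\lambda(n+1)/4$, part (a) gives the power law

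$$\mathbb E\sup_t|\langle j|U^t|0\rangle|\le C\,(1+\lambda\bar\jmath/4)^{-c/\lambda}. \tag{2}$$

Part (b) shows that the typical transmission from the pole decays no faster than a power, with exponent O(1/λ).

***Transition at large particle number.*** A power-law tail is normalizable only if its exponent is large enough. To detect this, we start from |0⟩ and consider the depletion $\nu(t)=\sum_n\bar n\,|\langle n|U^t|0\rangle|^2$. We write $\bar\nu$ for its infinite-time average, and $\bar P(B)$ for the time-averaged probability of a set B of Fock states.

**Theorem 2.** *There is an absolute constant $0<\lambda_1\le1$ such that:*

*(a) If $\lambda\le\lambda_1$, then $\mathbb E\sup_t\nu(t)\le C$, uniformly in N.*

*(b) For every λ and every nonempty proper subset B,*

$$\mathbb E\,\bar P(B)\le C\,\frac{1+\lambda^{-1}\ln N}{\ln[(N+1)/|B|]},\qquad \mathbb E\,\bar\nu\ge c\,N^{1-C/\lambda}-1 .$$

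*The bound on $\bar P(B)$ holds for any initial Fock state.*

Consider the order parameter

$$\mathcal P(\lambda)=\lim_{K\to\infty}\ \liminf_{N\to\infty}\ \mathbb E\,\bar P(\bar n\le K),$$

with λ fixed as N → ∞. It equals 1 for λ ≤ λ₁ and is at most C/λ for all λ. It therefore cannot be analytic, and the two regimes are distinct phases. For λ ≥ ln N, the depletion is a finite fraction of N.

***Comparison with a resistor network.*** The probabilities $|S_{xy}|^2$ define a resistor network, which is the classical one when all sites are open. On average, closing one site acts as a voltage probe [12], so it eliminates one node. The resulting energy inequality and a dimension-free resolvent bound were recently used for the planar Anderson model [13]. We combine these two tools with a fractional-moment recursion [14] to obtain Theorem 1(a).

Theorem 1(b) needs the opposite inequality. We close sites in random order and follow the fluctuations of the network, in the spirit of randomized Gaussian elimination [15]. The classical resistance survives until only O(ℛ) sites remain open. Each of those then costs O(1) in ln 𝒯.

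***Connection to discrete time crystals.*** Let $M(t)=2\langle J_z\rangle_t/N$, again starting from |0⟩.

**Theorem 3.** *If cos a < 0 and $\lambda\le\lambda_1$, then*

$$\mathbb E\max_{0\le t\le t_*}|M(t)-(-1)^tM(0)|\le C/N+C_\lambda\,t_*\,N^{1-c/\lambda},$$

*where $C_\lambda$ depends only on λ.*

For small fixed λ, period doubling thus persists for times of order at least $N^{c/\lambda-1}$. The estimate of Ref. [4] gives $e^{N/2\xi}=e^{8/\lambda}$, which stays finite as N → ∞. The difference comes from the short localization length near the poles. Theorems 2(a) and 3 also hold for the symmetrized phases $\omega_n=\omega_{N-n}$ used there for the time crystal.

***Discussion and conclusion.*** The random kicked top has a localized and a delocalized phase at large N, separated at a finite value of N sin²a. Our constants are not optimized, and we do not prove that the threshold is unique. Quasi-one-dimensional scaling theory [16] suggests $\ln\mathcal T\approx-2\sum_n1/\xi_n$, which would give an intensity tail $n^{-8/\lambda}$ and a threshold λ = 8. That value remains a conjecture. We also do not treat the spectral statistics, the deterministic torsion, or delocalization with symmetrized phases.

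**References**

[1] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. 49, 509 (1982).
[2] D. L. Shepelyansky, Physica D 28, 103 (1987).
[3] F. Haake and D. L. Shepelyansky, Europhys. Lett. 5, 671 (1988).
[4] N. Dupont *et al.*, arXiv:2604.09224.
[5] A. Joye, Lett. Math. Phys. 72, 51 (2005).
[6] Y. Shi and L. Wen, arXiv:2611.18320.
[7] H.-T. Yau and J. Yin, arXiv:2501.01718.
[8] R. Drogin, arXiv:2508.05802.
[9] J. Yin, arXiv:2611.09776.
[10] F. Delyon, B. Simon and B. Souillard, Phys. Rev. Lett. 52, 2187 (1984).
[11] F. Benvenuto, G. Casati, I. Guarneri and D. L. Shepelyansky, Z. Phys. B 84, 159 (1991).
[12] H. Förster, P. Samuelsson, S. Pilgram and M. Büttiker, arXiv:cond-mat/0609544.
[13] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, github.com/openai/math (2026).
[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. 157, 245 (1993); M. Aizenman *et al.*, Invent. Math. 163, 343 (2006).
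[15] R. Kyng and S. Sachdeva, arXiv:1605.02353.
[16] C. W. J. Beenakker, Rev. Mod. Phys. 69, 731 (1997).
[17] A. Martin, Phys. Rev. 129, 1432 (1963).
[18] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).
[19] B. Simon and T. Wolff, Commun. Pure Appl. Math. 39, 75 (1986).
[20] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton, 1976).
[21] D. A. Freedman, Ann. Probab. 3, 100 (1975).

# Supplementary Material

We write $e_x=|x\rangle$, and $X(h)=\langle h,Xh\rangle$ for the quadratic form of a matrix X.

## I. Classical network of the kicked top

Let $T^0_{xy}=|R_{xy}|^2$ and $\Lambda^0=1-T^0$. Define H by $H(h)=\sum_n\xi_n(h_{n+1}-h_n)^2$.

The diagonal operators are spanned by the zero components of the irreducible tensor operators of ranks l = 0, …, N. Rotating such a component and keeping its diagonal multiplies it by the Legendre polynomial $P_l(\cos a)$. The Casimir operator $\sum_\mu[J_\mu,[J_\mu,\cdot\,]]$ acts on diagonal operators as $4H/\sin^2a$. Hence $T^0$ and H commute, with eigenvalues $P_l(\cos a)$ and $\mu_l=l(l+1)\sin^2a/4$.

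We use $1-P_l(x)\le l(l+1)(1-x)/2$ and Martin's inequality $|P_l(\cos a)|\le(1+4\mu_l)^{-1/4}$ [17]. They give

$$\Lambda^0\le2H\ \text{ if }\cos a\ge0,\qquad (T^0)^2\le(1+H)^{-1/2}\ \text{ for all }a. \tag{S1}$$

Martin's inequality also gives $(1-P_l)^{-1}\le1+C(\mu_l^{-1}+\mu_l^{-1/4})$ for l ≥ 1. Therefore, if $\sum_xf_x=0$ and 0 < η ≤ 1,

$$(\Lambda^0)^{-1}(f)\le(1+\eta)\|f\|^2+C\eta^{-3}H^{-1}(f),\qquad H^{-1}(f)=\sum_n\frac1{\xi_n}\Big(\sum_{x\le n}f_x\Big)^2. \tag{S2}$$

Next we bound long jumps. Let cos a ≥ 0 and $|f_{n+1}-f_n|\le1$, and let $\xi_f$ be the largest $\xi_n$ on a bond where f varies. The entries of $aJ_x$ are at most $(\pi/2)\sqrt{\xi_n}$. The anti-Hermitian part of $e^f aJ_xe^{-f}$ thus has norm at most $\pi\sinh(1)\sqrt{\xi_f}$, and

$$|R_{xy}|\le\exp\big(-|f_x-f_y|+4\sqrt{\xi_f}\big). \tag{S3}$$

Suppose that d(x,y) ≥ 128, and put ℓ = |x − y|. Some bond between x and y has $\xi_n\le\ell/128$. All $\xi_n$ are at least λ/4, and neighboring values differ by at most λ/4. So all bonds between x and y have $\xi_n\le\ell^2/64$. Taking f linear between x and y and constant outside gives

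$$T^0_{xy}\le e^{-|x-y|}\quad\text{if }d(x,y)\ge128. \tag{S4}$$

For cos a < 0, one has $T^0_{xy}(a)=T^0_{N-x,y}(\pi-a)$. The bound $\Lambda^0(h)\le2H(h)$ and (S3) then hold for functions of $\bar n$, and (S4) holds with $|\bar x-\bar y|$.

## II. Closing a site

For a given open set, let $T_{xy}=|S_{xy}|^2$, $T_{xY}=\sum_{y\in Y}T_{xy}$ and Λ = 1 − T. Then $\Lambda(h)=\frac12\sum T_{xy}(h_x-h_y)^2$. Closing z gives

$$S'_{xy}=S_{xy}+\frac{\omega\,S_{xz}S_{zy}}{1-s\omega},\qquad s=S_{zz},\quad\omega=\omega_z.$$

If |s| = 1, nothing changes. Otherwise, define the probability vector $p_x=T_{xz}/(1-T_{zz})$ on the other open sites. Let $V_z(h)$ be the variance of h under p.

**Lemma 1.** *Averaging over ω,*

$$\mathbb E\,T'_{xy}=T_{xy}+(1-T_{zz})p_xp_y,\qquad |T'_{xy}-T_{xy}|\le4\sqrt{T_{xy}p_xp_y}+4p_xp_y. \tag{S5}$$

*The fluctuation $\delta=T'-\mathbb E\,T'$ satisfies $-4V_z\le\delta\le4V_z$. For any set Y of open sites not containing x or z,*

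$$\mathbb E\ln T'_{xY}\ge\ln\max\big(T_{xY},\ T_{xz}T_{zY}/4\big). \tag{S6}$$

*Proof.* Put $v_x=S_{xz}/\sqrt{1-|s|^2}$ and $w=(1-|s|^2)\omega/(1-s\omega)$, so that $S'_{xy}=S_{xy}+wv_xv_y$. The variable w has mean zero and ranges over the circle $|w-\bar s|=1$. Hence |w| ≤ 2 and $|w|^2=1-|s|^2+2\,\mathrm{Re}(sw)$. This gives (S5), and

$$\delta_{xy}=2\,\mathrm{Re}\big(w\,v_x\overline{\tilde S_{xy}}\,v_y\big),\qquad \tilde S_{xy}=S_{xy}+\bar s\,v_xv_y .$$

The matrix $\tilde S$ is the midpoint of the two unitaries with $w=\bar s\pm1$, so it is a contraction. Thus $|\delta(h)|\le4\sum p_xh_x^2$. Both T′ and its mean are stochastic, so δ annihilates constants and we may center h.

For (S6), write $S'_{xY}=(\alpha+\omega\beta)/(1-s\omega)$, with vectors $\alpha=S_{xY}$ and $\beta=S_{xz}S_{zY}-s\alpha$. The logarithm of the denominator has mean zero. Subharmonicity in ω and in 1/ω gives $\mathbb E\ln\|\alpha+\omega\beta\|\ge\ln\max(\|\alpha\|,\|\beta\|)$. Finally, $\|S_{xz}S_{zY}\|\le\|\alpha\|+\|\beta\|$. ∎

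By (S5), 𝔼Λ′ is the Schur complement of Λ. We use two consequences.

- **(M1)** For fixed real h, Λ(h) is a supermartingale under closings (see also [13]).
- **(M2)** If x ∉ Y stays open and only sites of Y are closed, the transmission from x to the open part of Y is a supermartingale.

The next bound is of a known type [13,14].

**Lemma 2.** *Let $Q\subset\mathcal C$ and $0<\sigma\le1/2$. If the matrices X and Y do not depend on the phases in Q, then, averaging over those phases and using Hilbert–Schmidt norms,*

$$\mathbb E_Q\|YP_QG_{\mathcal C}P_QX\|^\sigma\le C\|Y\|^\sigma\|X\|^\sigma .$$

*Proof.* We have $P_QG_{\mathcal C}P_Q=(1-\Omega_QK)^{-1}\Omega_Q$, where K is a contraction independent of $\Omega_Q$. Multiplying $\Omega_Q$ by a common phase ζ preserves its law.

For a unit vector v, the function $\zeta\mapsto\langle v,(1-\zeta\Omega_QK)^{-1}v\rangle$ is analytic in the disk, has positive real part, and equals 1 at the origin. By the Kolmogorov–Smirnov inequality [18], the mean of the σ-th power of its modulus on the circle is at most 1/cos(πσ/2). Polarization proves the lemma when X and Y are vectors.

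In general, apply this to Xg and $g'^\dagger Y$, with independent standard Gaussian vectors g and g′. Then use that $\mathbb E|g'^\dagger Fg|^\sigma$ is comparable to $\|F\|^\sigma$ for every matrix F. ∎

We connect scattering to dynamics by spectral averaging [19]. Open only the site i and put $\psi=e_i+G_{\mathcal C}Re_i$. Let $\varphi_k$ be the normalized nonzero projections of $e_i$ on the eigenspaces of U.

At the eigenvalue $e^{-iE}$, the vector $\varphi_k/\varphi_k(i)$ equals ψ evaluated at the phases $e^{iE}\omega$, and ψ does not involve $\omega_i$. Averaging over $\omega_i$ makes the spectral measure of $e_i$ uniform, because it cancels $\langle i|U^t|i\rangle$ for t ≠ 0. So, for F ≥ 0,

$$\mathbb E\sum_k|\varphi_k(i)|^2F\big(\varphi_k/\varphi_k(i)\big)=\mathbb E\,F(\psi).$$

In particular, for the initial state |i⟩,

$$\mathbb E\sup_t|\langle j|U^t|i\rangle|\le\mathbb E|\psi_j|,\qquad \mathbb E\,\bar P(B)=\mathbb E\,\frac{\|P_B\psi\|^2}{\|\psi\|^2}. \tag{S7}$$

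With i and j open, $\psi_j=\omega_jS_{ji}/(1-S_{jj}\omega_j)$ and $1-|S_{jj}|^2=|S_{ji}|^2$. Averaging over $\omega_j$ gives

$$\mathbb E|\psi_j|^2\le1,\qquad\mathbb E\ln|\psi_j|^2=\mathbb E\ln\mathcal T(i\to j),\qquad\mathbb E|\psi_j|^{1/4}\le C\,\mathbb E\,\mathcal T(i\to j)^{1/8}. \tag{S8}$$

## III. Upper bound on the transmission

We prove Theorem 1(a), first for cos a ≥ 0. Norms in this section are Hilbert–Schmidt norms.

Let I be the largest interval containing i and disjoint from Z. By (M1) with $h=e_i$, the mean of 𝒯(i → Z) given the phases in I is at most $\mathcal T(i\to I^c)$. By Jensen's inequality we may take $Z=I^c$. We treat each component $B_0$ of $I^c$ separately.

Fix a large r ≥ 128. Going from $B_0$ towards i, cut out consecutive intervals $B_1,\dots,B_K$ of d-diameter between r and r + 1. Let $B_{K+1}\ni i$ be the rest of I. We can take $K\ge d(i,B_0)/(r+2)-2$.

Let $G_k$ be the matrix in (1) for the closed set $B_{k+1}\cup\dots\cup B_{K+1}$. Let $P_k$, $P_{\le k}$ and $P_{(k,l]}$ project on the indicated blocks. Define

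$$\tau_k=e_i^TG_kRP_{\le k}\quad(k\le K),\qquad \tau_{K+1}=e_i^T,\qquad f_k=\mathbb E\|\tau_k\|^{1/4}.$$

The row $\tau_k$ equals $(G_k)_{ii}$ times part of a row of the scattering matrix with i open. Lemma 2 therefore gives $f_k\le C$. Since $|(G_0)_{ii}|\ge1/2$, the transmission into $B_0$ is at most $4\|\tau_0\|^2$.

Let k ≤ K − 2 and m = k + 2. Let M be the block, from $B_0\cup\dots\cup B_k$ to $B_m\cup\dots\cup B_{K+1}$, of the scattering matrix with only $B_{k+1}$ closed. Block inversion gives

$$\tau_k=e_i^TG_kM,\qquad e_i^TG_kP_{(k,l]}=\tau_lP_{(k,l]}G_kP_{(k,l]}\quad(l>k). \tag{S9}$$

Apply (M1) and (S1) to the function that rises from 0 to 1, linearly in d, across $B_{k+1}$. This gives $\mathbb E\|P_mM\|^2\le2/r$.

For $y\in B_l$ with l > m, (M2) bounds the row $M_y$:

$$\mathbb E\|M_y\|^2\le t_y:=\sum_{x\in B_0\cup\dots\cup B_{m-1}}T^0_{xy}.$$

Every block $B_m,\dots,B_K$ contains at least r sites, so (S4) gives

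$$|B_m|\sum_{y\in B_l}t_y^{1/8}\le Ce^{-r(l-m)/16}. \tag{S10}$$

By (S9),

$$\tau_k=\tau_mP_mG_kP_mM+\sum_{l>m}\sum_{y\in B_l}\big(\tau_lP_{(k,l]}G_ke_y\big)M_y+\tau_mP_{k+1}G_kP_mM .$$

We bound the moment of order 1/4 of each term.

1. In the first term, apply Lemma 2 on $B_m$. Since $\tau_m$ and M are independent, the result is at most $Cr^{-1/8}f_m$.

2. For a summand of the second term, condition on the blocks beyond l. Apply Cauchy–Schwarz, then Lemma 2 with σ = 1/2 on the blocks k+1, …, l. The result is at most $Cf_l\,t_y^{1/8}$.

3. The same argument, applied to each $y\in B_m$ with $\|M_y\|\le1$, bounds the third term by $C|B_m|\,\mathbb E\|\tau_mP_{k+1}\|^{1/4}$. Now
$$\tau_mP_{k+1}=\sum_{l>m}\sum_{y\in B_l}(\tau_lP_{(m,l]}G_me_y)\,e_y^TRP_{k+1}.$$
By Lemma 2, its moment is at most $C\sum_{l>m}f_l\sum_{y\in B_l}t_y^{1/8}$.

Together with (S10), these bounds yield

$$f_k\le Cr^{-1/8}f_{k+2}+C\sum_{l>k+2}e^{-r(l-k-2)/16}f_l .$$

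Choose r so large that the coefficients, weighted by $e^{l-k}$, sum to at most one. Downward induction gives $f_k\le Ce^{k-K}$, which proves the transmission bound.

Hölder's inequality gives $\mathbb E|\psi_j|\le(\mathbb E|\psi_j|^{1/4})^{4/7}(\mathbb E|\psi_j|^2)^{3/7}$. The dynamical bound then follows from (S7) and (S8).

For cos a < 0, choose I and the blocks as intervals in $\bar n$, and use the last paragraph of Sec. I. For symmetrized phases, work in the two parity sectors. In each, the phases are independent and the kick is symmetric and unitary, with squared entries at most $2(T^0_{xy}+T^0_{x,N-y})$. The same proof applies there in the coordinate $\bar n$.

## IV. Lower bound on the transmission

We prove Theorem 1(b). Let O be the set of open sites outside Z, and let m = |O|. Initially no site is closed, and i is never closed.

Functions now vanish on Z, so T, Λ, δ and $V_z$ are regarded as matrices on O. Matrix norms are operator norms. Put

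$$\Gamma=\Lambda^{-1},\qquad y_x=\sum_{j\in O}T_{xj}^2,$$

and let $\Gamma^0$ be the initial Γ.

For any f of zero sum, the variational formula for the inverse gives $\Gamma^0(f|_{Z^c})\le(\Lambda^0)^{-1}(f)$. Taking $f=e_i-e_j$ with j ∈ A ∩ Z, (S2) gives $\Gamma^0_{ii}\le C\mathcal R$.

**Lemma 3.** *If the remaining sites of O∖{i} are closed with independent uniform phases, then $\mathbb E\ln\mathcal T(i\to Z)\ge-\Gamma_{ii}-3m$.*

*Proof.* Merge Z into one node and send a unit electric current from i to Z. Orient each edge b along its current $I_b$. Then $\sum_bI_b^2/T_b=\Gamma_{ii}$.

Let $I_v$ be the total current leaving a node v. A walker that leaves v along b with probability $I_b/I_v$ uses b with probability $I_b$. The potential decreases along its path, so the path is determined by its set of nodes. Its entropy $\sum_bI_b\ln(I_v/I_b)$ is thus at most m ln 2. Hence

$$\sum_bI_b\ln\frac1{T_b}=\sum_bI_b\ln\frac{I_b}{T_b}+\sum_bI_b\ln\frac{I_v}{I_b}+\sum_vI_v\ln\frac1{I_v}\le\Gamma_{ii}+m\ln2+\frac me .$$

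So some path has $\sum\ln(1/T_b)$ below this bound. By (S6), closing a site off this path does not decrease the mean of $\sum\ln T_b$. Closing a site on it merges two edges, at a cost of at most ln 4. ∎

It therefore suffices to close sites, in an order that may depend on the phases already revealed, so that at the end

$$\mathbb E\,m\le C\mathcal R,\qquad\mathbb E\,\Gamma_{ii}\le C\mathcal R. \tag{S11}$$

**Stages.** Let $\varepsilon=2^{-j}$ with $j\ge j_0$, where $j_0$ is a large absolute constant. Stage ε consists of the closings performed while

$$\mathcal R\varepsilon^{-120}<m\le\mathcal R(\varepsilon/2)^{-120}.$$

Thus ε doubles from one stage to the next, and $\sum1/m\le C$ over the steps of each stage. Put $\theta=\varepsilon^8$ and $k=\varepsilon^{-18}$.

Let $D_x=\lambda(\bar x+1)$. The bonds adjacent to x satisfy $D_x/16\le\xi_n\le D_x/4$. Consequently, at most Dℛ sites of A have $D_x<D$. In stage ε, we call x *polar* if $D_x<k^2$, and *bulk* if $D_x\ge k^6$. Only bulk sites will be closed.

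**Cells.** Since $m>k^6\mathcal R$, bulk sites exist. The nonpolar sites then form an interval of at least N/2 ≥ k sites, whose bonds have resistance $1/\xi_n\le16/k^2$.

Cut this interval into consecutive cells. End a cell as soon as it has at least k sites and resistance at least 1/k, and merge any remainder into the last cell. Each cell has resistance at most 50/k, and at most kℛ + 2 cells meet A. Mark k sites in each cell.

Let π ≥ 0 be supported on nonpolar sites, with total mass at most one. Let $\hat\pi$ spread the mass of π in each cell evenly over that cell's marked sites. Then

$$\|\hat\pi\|^2\le1/k,\qquad H^{-1}(\pi-\hat\pi)\le50/k. \tag{S12}$$

Taking $\pi=e_x$ and using (S1), every nonpolar site initially has

$$y_x\le\big[(1+H)^{-1}(e_x)\big]^{1/2}\le Ck^{-1/2}\le\theta/4. \tag{S13}$$

**Leakage to the poles.** Let L be the sum of $T_{xz}$ over open polar x and open bulk z. If a polar site exists, then $\lambda<k^2$. A bulk site z then has $w=\bar z+1>k^4$, and every polar x has $\bar x+1\le w/2$. Equation (S3) with $f_n=\min(\bar n,\bar z)$ gives $T^0_{xz}\le\exp(-w+4w^{3/4})$.

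Sites closed in earlier stages are also bulk for the present stage. Summing over x and z and using (M2), we obtain throughout stage ε

$$\mathbb E\,L\le Ce^{-1/\varepsilon}. \tag{S14}$$

**The procedure.** A nonpolar site of O is permanently *frozen* if $y_x>\theta/2$ at the start of a stage, or if $y_x>\theta$ during it. A site z ∈ O∖{i} is *eligible* if:

- it is bulk and not frozen;
- it is not marked for the present stage or a later one;
- $\|\Gamma^{1/2}V_z\Gamma^{1/2}\|\le5\varepsilon^4$.

At each step we close a uniformly chosen eligible site. We stop when $m\le2^{120j_0}\mathcal R$, or earlier if more than ℛ sites are frozen. All estimates below concern times up to this stop.

**Step 1: at least m/2 sites are eligible.** The first two conditions exclude at most $Ck^6\mathcal R\le C\varepsilon^{12}m$ sites.

The remaining sites have $y_z\le\theta$. Hence $T_{zz}\le1/2$, $p_j\le2T_{zj}$ and $\|V_z\|\le2\varepsilon^4$. Since $V_z(h)\le\sum_jp_j(h_j-h_z)^2$, their sum satisfies

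$$\sum_zV_z\le4\Lambda. \tag{S15}$$

Let Π project on the eigenvalues of T above 1/2. Counting frozen and polar sites separately,

$$\mathrm{tr}\,\Pi\le4\sum_xy_x\le4(m\theta+\mathcal R+k^2\mathcal R)\le8m\theta .$$

As Γ ≤ 2 + ΓΠ, we have $\|\Gamma^{1/2}V_z\Gamma^{1/2}\|\le4\varepsilon^4+\mathrm{tr}(V_z\Gamma\Pi)$. By (S15), these traces sum to at most 32mθ. So the third condition excludes at most $32\varepsilon^4m$ further sites.

**Step 2: the network remains close to the classical one.** Extend δ by zero at z and put $X=\Gamma^{1/2}\delta\,\Gamma^{1/2}$. Since the new Λ is the Schur complement of Λ − δ, the new Γ is the restriction of $\Gamma^{1/2}(1-X)^{-1}\Gamma^{1/2}$ to O∖{z}.

Lemma 1 and eligibility give $\|X\|\le20\varepsilon^4$ and $X^2\le80\varepsilon^4\,\Gamma^{1/2}V_z\Gamma^{1/2}$. Averaging over $\omega_z$ and z, with Step 1 and (S15),

$$\mathbb E\,X=0,\qquad\mathbb E\,X^2\le C\varepsilon^4/m. \tag{S16}$$

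Each step thus multiplies $\mathbb E\,\Gamma_{ii}$ by at most $1+C\varepsilon^4/m$. The product over all stages is bounded, which proves the second bound in (S11).

Let $\Gamma_*$ be the value of Γ at the start of the stage, restricted to the current O. Put $u=\varepsilon^{-2}$ and $\Phi=\mathrm{tr}(\Gamma_*^{-1}\Gamma)^u$. By eigenvalue interlacing, restricting both matrices to a smaller set can only lower Φ.

We use the Lieb–Thirring inequality $\mathrm{tr}(FY)^u\le\mathrm{tr}(F^uY^u)$ for positive matrices [20]. With $F=\Gamma^{1/2}\Gamma_*^{-1}\Gamma^{1/2}$, which does not depend on z, it gives

$$\mathbb E\,\Phi'\le\mathrm{tr}\big[F^u\,\mathbb E(1-X)^{-u}\big]\le(1+Cu^2\varepsilon^4/m)\,\Phi=(1+C/m)\,\Phi .$$

Here we used $(1-X)^{-u}\le1+uX+Cu^2X^2$ and (S16). So $\mathbb E\,\Phi\le C\mathcal R\varepsilon^{-120}$ throughout the stage.

At most $\Phi e^{-1/(2\varepsilon)}$ eigenvalues of $\Gamma_*^{-1}\Gamma$ exceed 1 + ε. We intersect the complementary subspaces from the present and all earlier stages. This shows that $\Gamma\le(1+3\varepsilon)\Gamma^0|_O$ on a subspace of codimension κ, where

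$$\mathbb E\,\kappa\le C\mathcal Re^{-1/(4\varepsilon)}. \tag{S17}$$

The matrix $\Lambda_{\rm cl}=(\Gamma^0|_O)^{-1}$ is at most 2. The difference $(1-3\varepsilon)\Lambda_{\rm cl}-\Lambda$ has at most κ positive eigenvalues. Its positive part W therefore has trace at most 2κ.

Let π be as in (S12), supported in O. The marked sites lie in O or in Z, so $f=(\pi-\hat\pi)|_{Z^c}$ is supported in O. By (S2) with η = ε, and (S12),

$$\Lambda_{\rm cl}(\pi)\ge2\langle\pi,f\rangle-\Gamma^0(f)\ge(1-\varepsilon)\|\pi\|^2-C\varepsilon^{15}.$$

Since T = 1 − Λ, we conclude that

$$T(\pi)\le4\varepsilon\|\pi\|^2+C\varepsilon^{15}+W(\pi). \tag{S18}$$

**Step 3: few sites freeze.** When z ≠ x is closed, put Δ = T′ − T. With sums over j ∈ O∖{z}, the change of $y_x$ is at most

$$I_x=\sum_j(2T_{xj}\Delta_{xj}+\Delta_{xj}^2).$$

Define $b_x=p_x\sum_jT_{xj}p_j+p_x^2\sum_jp_j^2$. By (S5),

$$\mathbb E_\omega I_x\le34\,b_x,\qquad|I_x|\le C\big(\sqrt{y_xb_x}+b_x\big). \tag{S19}$$

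*Sites that are nonpolar and not frozen.* Here $y_x,y_z\le\theta$, so $b_x\le C\theta^{3/2}$. It follows that $|I_x|\le C\varepsilon^2\theta$ and $I_x^2\le C\theta b_x$.

Let $\pi_x$ be the nonpolar part of row x of T. The average of $b_x$ over eligible z satisfies

$$\bar b_x\le\frac Cm\Big[T(\pi_x)+\sum_{z\ \rm bulk}\ \sum_{j\ \rm polar}T_{xz}T_{zj}T_{jx}+\theta^2\Big]\le\frac Cm\,(\varepsilon\theta+g_x).$$

In the last step we used (S18), and $g_x$ denotes $W(\pi_x)$ plus the double sum. Because $\sum_x\pi_x\pi_x^T\le1$ and $\sum_xT_{xz}T_{jx}\le1$, we have $\sum_xg_x\le2\kappa+L$.

By (S14), (S17) and Markov's inequality, the expected number of sites for which $\sum\bar b_x$ exceeds $\varepsilon^{1/2}\theta$ during the stage is at most $C\mathcal R\varepsilon^{-9}e^{-1/(4\varepsilon)}$.

For any other site, the drift of $\sum I_x$ is at most θ/4. Its martingale part has increments at most $C\varepsilon^2\theta$ and predictable variance at most $C\varepsilon^{1/2}\theta^2$.

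Freedman's inequality [21] concerns a martingale with increments at most β. It bounds the probability of reaching α, with predictable variance at most v, by $\exp[-\alpha^2/(2v+2\alpha\beta)]$. Taking α = θ/4, the probability that x freezes in this way during the stage is at most $e^{-c/\sqrt\varepsilon}$.

*The start of a stage.* In the first stage, (S13) applies. Later, an unfrozen site that was already nonpolar has $y_x\le\theta/256$.

A site that has just become nonpolar was polar at all earlier steps. At those steps, $b_x\le4T_{xz}$ and $I_x^2\le Cb_x$. By (S14), the expected sum of $b_x$ over these sites and steps is at most $Ce^{-1/\varepsilon}$.

We apply Markov's inequality to the drift and Chebyshev's inequality to the martingale part, and use (S13). The expected number of these sites with $y_x>\theta/2$ is at most $C\theta^{-2}e^{-1/\varepsilon}$.

**Conclusion.** Stage ε involves at most $C\mathcal R\varepsilon^{-120}$ sites. Adding the bounds of Step 3 over this stage and the earlier ones, the expected number of frozen sites is at most $C\mathcal Re^{-c/\sqrt\varepsilon}$.

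An early stop in stage ε therefore has probability at most $Ce^{-c/\sqrt\varepsilon}$. At the final time,

$$\mathbb E\,m\le2^{120j_0}\mathcal R+C\mathcal R\sum_{j\ge j_0}2^{120j}e^{-c2^{j/2}}\le C\mathcal R .$$

This completes (S11). The unrevealed phases are still independent and uniform, so Lemma 3 proves Theorem 1(b). ∎

## V. Depletion and time-crystalline order

Let $Q_j=\sup_t|\langle j|U^t|0\rangle|$. Comparison with an integral gives $d(0,j)\ge(4/\lambda)\ln(1+\lambda\bar\jmath/4)-1$, which proves (2).

**Theorem 2(a).** The right side of (2) increases with λ. Choose λ₁ ≤ 1 with c/λ₁ ≥ 3. Then $\mathbb E\sup_t\nu(t)\le\sum_j\bar\jmath\;\mathbb E\,Q_j\le C$.

**Theorem 2(b).** Apply Theorem 1(b) with Z = {j} and A the whole Fock space. In this case

$$\mathcal R=1+\frac8{(N+1)\sin^2a}\sum_{n=1}^N\frac1n\le C\Big(1+\frac{\ln N}\lambda\Big).$$

By (S8), $\mathbb E\ln|\psi_j|^2\ge-C\mathcal R$ for every j. Put $Y=\ln[(N+1)/\|\psi\|^2]$. Concavity of the logarithm gives 𝔼Y ≤ Cℛ. Also $\mathbb E\,e^{-Y}\le1$ by (S8), so $\mathbb E\max(Y,0)\le C\mathcal R$.

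With $\ell=\ln[(N+1)/|B|]$, Eqs. (S7) and (S8) give

$$\mathbb E\,\bar P(B)\le\mathbb P(Y>\ell/2)+e^{\ell/2}\frac{|B|}{N+1}\le\frac{C\mathcal R}\ell .$$

Now take $B=\{\bar n\le K\}$ with $2(K+1)=(N+1)e^{-2C\mathcal R}$, using the last constant C. If K ≥ 0, then $\mathbb E\bar P(B)\le1/2$, and so $\mathbb E\bar\nu\ge K/2$. This inequality is trivial if K < 0. It gives $\mathbb E\bar\nu\ge cN^{1-C/\lambda}-1$.

**Theorem 3.** Let Σ = sign $J_z$ and $R'=e^{-i(a-\pi)J_x}$. A π rotation reverses Σ, so $U^\dagger\Sigma U=-R'^\dagger\Sigma R'$. At every time,

$$|\langle\Sigma\rangle_{t+1}+\langle\Sigma\rangle_t|\le\sum_jQ_j\,\|[\Sigma,R']e_j\| .$$

For $\bar\jmath<N/4$, the norm is at most $Ce^{-N/8}$, by (S3) and $\xi_n\le N/4$. For the other j it is at most 2, and (2) applies. The right side is independent of t and has mean at most $C_\lambda N^{1-c/\lambda}$.

Summing over $t<t_*$ bounds $|\langle\Sigma\rangle_t-(-1)^t\langle\Sigma\rangle_0|$. Finally, $|M(t)-\langle\Sigma\rangle_t|\le2\nu(t)/N$, and Theorem 2(a) completes the proof. ∎
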